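\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Phase retrieval by unentangled bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Four orthonormal bases suffice to determine every pure quantum state in any
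finite dimension, but on a composite system the known choices use entangled
vectors. Is entanglement needed? Can a bounded number of bases, each measured
one subsystem at a time, determine all pure states of arbitrarily many
subsystems? We show that four such bases are enough. The subsystems are
measured in a fixed order, and each local basis may depend on the earlier
outcomes in the same run. For any number of subsystems of any dimensions, almost
every choice of four bases of this kind allows phase retrieval, and almost every
choice of $4r$ determines all states of rank at most $r$. The number four is
optimal except for a single qubit, and without the dependence on earlier
outcomes no bounded number is enough. The proof rests on a dimension estimate
for low rank block matrices whose blocks and partial trace lie in prescribed
subspaces.
\end{abstract}

\maketitle

\section{Introduction}

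Measuring a pure quantum state $x\in\CC^M$ in an orthonormal basis reveals the
numbers $\abs{\inner{x}{\varphi}}^2$, where $\varphi$ runs through the basis.
Identifying $x$ up to a global phase from several such measurements is the
finite dimensional form of Pauli's problem, and it is an instance of
{\it phase retrieval} \cite{BCE,HMW}. If all bases are permitted, the number
required is known. Mondragon and Voroninski \cite{MV} proved that four generic
bases determine every pure state, and Jaming \cite{J} gave an explicit
construction. Three bases fail for $M=3$ and $M\geq5$ \cite{CHST}, and Huang and
Kim \cite{HK} recently showed that they fail for $M=4$ as well. For states of
rank at most $r$, Kech and Wolf \cite{KW} proved that $N$ generic bases suffice
when $N(M-1)>4r(M-r)-2$, and in particular when $N=4r$.

For a system of $n$ qubits these results call for entangled measurements, which
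are much harder to perform than measurements of single qubits. This raises the
question of whether a number of bases independent of $n$ can be reached without
entanglement. Two of the five bases in \cite{G} are entangled. The unentangled
schemes with explicit reconstruction in \cite{PZD,VD} use at least $2n+1$ bases
and leave an exceptional set of states. The local observables of \cite{KW} have
no exceptional set, but they contribute one expectation value each, so their
number grows with $M$. Verdeil and Deville \cite{VD} proposed four unentangled
bases which they expected to be injective, and Feng et al.\ \cite{F} record the
existence of a bounded number of local bases as open even for the states with
algebraic coordinates. In the last two papers the basis used on each qubit is
chosen in advance. We will see that a bounded number of such bases cannot
determine all pure states. We therefore allow a subsystem to be measured in a
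basis that depends on the outcomes already obtained, and we show that with this
classical feed-forward the entangled bounds $4$ and $4r$ are attained exactly.
To our knowledge, no bound independent of $n$ was previously known for bases of
product vectors which determine all pure states.

We now fix notation. Let $q_1,\ldots,q_n\geq2$ and $M=q_1\cdots q_n$, and
identify $\CC^M$ with $\CC^{q_1}\otimes\cdots\otimes\CC^{q_n}$. A {\it word} of
length $j$ is a tuple $w=(w_1,\ldots,w_j)$ with $1\leq w_i\leq q_i$. For each
$1\leq j\leq n$ and each word $w$ of length $j-1$, choose a $q_j\times q_j$
unitary matrix $g_w$. Writing $e_a$ for the standard basis vectors, put
\begin{equation}\label{seq}
 \varphi_w=g_{\emptyset}e_{w_1}\otimes g_{(w_1)}e_{w_2}\otimes\cdots\otimes
 g_{(w_1,\ldots,w_{n-1})}e_{w_n}
\end{equation}
for every word $w$ of length $n$. Two of these vectors are orthogonal in the
first factor where their words differ, so they form an orthonormal basis of
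product vectors. We call it a {\it sequential basis}. To measure it, one
measures the $j$-th subsystem in the columns of $g_{(w_1,\ldots,w_{j-1})}$,
where $w_1,\ldots,w_{j-1}$ are the earlier outcomes. This is a one-way LOCC
measurement, of the kind used in the semiclassical Fourier transform \cite{GN}.
The basis itself is fixed: it depends neither on the unknown state nor on data
from other copies. A sequential basis is {\it random} if the $g_w$ are
independent and Haar distributed, and it is a {\it tensor product basis} if
$g_w$ depends only on the length of $w$.

For a family of vectors $\Phi=\{\varphi_\nu\}$ in $\CC^M$, define a linear map
$\cA$ on $\CC^{M\times M}$ by
\begin{equation}\label{A}
 \cA(T)(\nu):=\varphi_\nu^*T\varphi_\nu .
\end{equation}
We say $\Phi$ {\it allows phase retrieval} if $\cA(xx^*)$ determines every
$x\in\CC^M$ up to a unimodular factor, and {\it allows rank $r$ recovery} if
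$\cA$ is injective on the complex matrices of rank at most $r$. A list of bases
has one of these properties when its union does.

Section \ref{sec2} recalls the rank criterion for injectivity, rules out tensor
product bases, and explains why the usual genericity argument does not apply.
Section \ref{sec3} proves the main result, Theorem \ref{main}: with probability
one, $4r$ random sequential bases allow rank $r$ recovery. Section \ref{sec4}
treats erasures and perturbations and gives an explicit example for two qubits.
Section \ref{sec5} lists some questions that remain.

\section{Phase retrieval with sequential bases and with unrestricted bases}
\label{sec2}

As in the unrestricted case, we work with the null space of $\cA$. The following
criterion is standard \cite{HMW,BCMN}.

\begin{lemma}\label{lift}
If the null space of $\cA$ contains no nonzero matrix of rank at most $2r$, then
$\Phi$ allows rank $r$ recovery. If $\Phi$ allows rank $1$ recovery, then it
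allows phase retrieval.
\end{lemma}

\begin{proof}
A difference of two matrices of rank at most $r$ has rank at most $2r$, and
$xx^*$ determines $x$ up to a unimodular factor.
\end{proof}

A second familiar fact is that a family allowing phase retrieval cannot be split
into two subfamilies which both fail to span \cite{BCE,BCMN}. It shows at once
that some feed-forward is necessary.

\begin{proposition}\label{parallel}
If $N\leq n$, then no $N$ tensor product bases allow phase retrieval.
\end{proposition}

\begin{proof}
For $j\leq N$, let $x_j$ and $y_j$ be two different vectors of the local basis
which the $j$-th tensor product basis uses on the $j$-th subsystem. For $j>N$
let them be arbitrary unit vectors. Put $x=\bigotimes_j x_j$ and
$y=\bigotimes_j y_j$. Every vector of every one of the $N$ bases is orthogonal
to $x$ or to $y$. Hence the nonzero orthogonal vectors $x+y$ and $x-y$ give the
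same measurements.
\end{proof}

In particular, the four bases proposed in \cite{VD} do not determine all pure
states when $n\geq4$.

The genericity proofs in \cite{BCE,MV,KW} count dimensions. For a fixed nonzero
Hermitian matrix $T$, having zero diagonal in an unrestricted orthonormal basis
imposes at least $M-1$ conditions on that basis. With four bases there are more
conditions than parameters in $T$. For sequential bases this fails badly. Take
$q_1=2$ and $T=\mathrm{diag}(1,-1)\otimes zz^*$. Then $T$ has zero diagonal in
every sequential basis whose first local basis is unbiased to $e_1,e_2$, and
this is a single condition however large $M$ may be.

We will instead add one subsystem at a time. Each new local basis supplies some
conditions through its own parameters. The remaining conditions have to be
inherited from the earlier subsystems. To obtain the number four, nothing may be
lost in this step, and so the induction must keep track of all subsets of the
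measurement vectors and of all ranks together.

\section{Sequential bases which allow phase retrieval}\label{sec3}

In this section all dimensions are complex, the topology is the Zariski
topology, and $\dim\emptyset=-\infty$. We write $X_k$ for the set of matrices of
rank at most $k$, with the size clear from the context. The $M\times M$ matrices
of rank exactly $p\leq M$ form a variety of dimension $2pM-p^2$. We use the
following standard facts; see \cite{Ha} and \cite[Chapter 14]{Fu}.

\begin{enumerate}[(F1)]
\item Let $W\subseteq W_1\times W_2$ be a constructible subset of a product of
varieties. If all fibers of $W$ over $W_2$ have dimension at most $e$, then
$\dim W\leq\dim W_2+e$. If $W_2$ is irreducible, then the fibers over a nonempty
open subset of $W_2$ have dimension at most $\dim W-\dim W_2$. For each $e$, the
points of $W_2$ whose fiber has dimension at most $e$ form a constructible set.
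\item Closed cones $C,C'$ in a vector space $E$ satisfy
$\dim(C\cap C')\geq\dim C+\dim C'-\dim E$.
\item For a $p\times p$ matrix of regular functions on an irreducible variety
and for $m\leq p$, every irreducible component of the locus where the rank is at
most $m$ has codimension at most $(p-m)^2$.
\end{enumerate}

If $C$ is a closed cone, $L$ is a linear subspace and $R$ is a vector, then
\begin{equation}\label{translate}
 \dim\bigl(C\cap(R+L)\bigr)\leq\dim(C\cap L).
\end{equation}
Indeed, for $R\notin L$ the cone $C\cap(\CC R+L)$ has dimension at least one
more than the left side, and we apply (F2) to the hyperplane $L$ of $\CC R+L$.

The property carried through the induction is the following. For an integer
$s\geq0$, call a linear subspace $L\subseteq\CC^{M\times M}$
{\it $s$-evasive} if
\begin{equation}\label{evasive}
 \dim\bigl((L\cap X_k)\setminus\{0\}\bigr)\leq 2kM-1-s
 \qquad\text{for every }k\geq1.
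\end{equation}
The set on the left is invariant under nonzero scalars, so it is empty or has
dimension at least one. Thus an $s$-evasive subspace contains no nonzero matrix
of rank at most $k$ once $s\geq2kM-1$.

We need four lemmas. The first improves (\ref{evasive}) for families in which
the rank drops. It is in the spirit of the estimates for linear sections of
determinantal varieties in \cite{E}.

\begin{lemma}\label{drop}
Let $L\subseteq\CC^{M\times M}$ be $s$-evasive, and let $C\neq\{0\}$ be an
irreducible closed cone in $L$. Let $p$ be the largest and $m$ the smallest rank
of a nonzero matrix in $C$. Then
\[
 \dim C\leq(2pM-p^2)-s+(m^2-1).
\]
\end{lemma}

\begin{proof}
Let $\widetilde C$ be the closure in $C\times\Gr(p,M)\times\Gr(p,M)$ of the set
of triples consisting of a rank $p$ matrix in $C$, its column space and its row
space. Then $\widetilde C$ is irreducible and $\dim\widetilde C=\dim C$. Since
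Grassmannians are projective, $\widetilde C$ projects onto $C$. For every
$(R,E,F)\in\widetilde C$, the columns of $R$ lie in $E$ and its rows lie in $F$.
In local frames for $E$ and $F$, the matrix $R$ is therefore represented by a
$p\times p$ matrix of regular functions with the same rank as $R$.

Choose a point of $\widetilde C$ with $\rank R=m$, and let $D$ be an irreducible
component of the locus $\rank R\leq m$ through this point. By (F3),
\[
 \dim C\leq\dim D+(p-m)^2.
\]
On the dense open subset of $D$ where $R\neq0$, the rank of $R$ is exactly $m$.
By (\ref{evasive}) these matrices $R$ form a set of dimension at most $2mM-1-s$.
Given $R$, each of $E$ and $F$ contains a fixed $m$-dimensional space, and so
varies in a Grassmannian of dimension $(p-m)(M-p)$. Hence
\begin{align*}
 \dim C&\leq 2mM-1-s+2(p-m)(M-p)+(p-m)^2\\
 &=2pM-p^2-s+m^2-1.\qedhere
\end{align*}
\end{proof}

The second lemma counts factorizations.

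\begin{lemma}\label{factor}
Let $R\in\CC^{M\times M}$ have rank $p\leq k$. The dimension $f$ of
\[
 \{(U,V)\in\CC^{M\times k}\times\CC^{M\times k}:UV^t=R\}
\]
depends only on $M$, $k$ and $p$. With $d=2pM-p^2$, we have
\[
 d+f\leq2kM\qquad\text{and}\qquad d+2f\leq2kM+k^2.
\]
\end{lemma}

\begin{proof}
The group $\GL_M\times\GL_M$ acts transitively on the matrices of rank $p$,
which proves the first claim. The pairs $(U,V)$ with $\rank UV^t=p$ thus form a
set of dimension $d+f$ in a space of dimension $2kM$.

Likewise, $d+2f$ is the dimension of the set of quadruples for which
$UV^t=U'V'^t$ has rank $p$. For such a quadruple, the $M\times2k$ matrices
$P=[\,U\ \ U'\,]$ and $Q=[\,V\ \ {-V'}\,]$ satisfy $PQ^t=0$. So the rows of $P$
lie in a subspace of $\CC^{2k}$ of some dimension $e$, and the rows of $Q$ lie
in its annihilator. For each $e$, such pairs $(P,Q)$ form a set of dimension at
most
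\[
 e(2k-e)+Me+M(2k-e)\leq k^2+2kM.\qedhere
\]
\end{proof}

The third lemma is the heart of the argument. Write a matrix on
$\CC^M\otimes\CC^q$ as $T=\sum_{a,b=1}^qT_{ab}\otimes e_ae_b^t$, with blocks
$T_{ab}\in\CC^{M\times M}$. Its partial trace over $\CC^q$ is $\sum_aT_{aa}$.
In the proof, the term $m^2-1$ of Lemma \ref{drop} is exactly cancelled by
conditions on the off-diagonal blocks.

\begin{lemma}\label{block}
Let $q\geq2$ and $k\geq1$. Let $L_0,L_1\subseteq\CC^{M\times M}$ be linear
subspaces, and suppose $L_0$ is $s$-evasive. Then the set
\[
 \Bigl\{T\neq0:\ \rank T\leq k,\quad T_{ab}\in L_0\text{ for all }a,b,\quad
 \sum_{a=1}^qT_{aa}\in L_1\Bigr\}
\]
has dimension at most $(q-1)(2kM-s)+\dim(L_1\cap X_k)$.
\end{lemma}

\begin{proof}
The bound increases with $k$, so it is enough to treat the matrices of rank
exactly $k$ in this set. Let $Y$ be an irreducible component of the locally
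closed set which they form. The group $\GL_q$ acts on that locally closed set by
$T\mapsto(I\otimes g^{-1})T(I\otimes g)$. It is connected, so it preserves $Y$.

\medskip
\noindent{\it Step 1: The blocks.}
For $\alpha,\beta\in\CC^q$ put
$T[\alpha,\beta]=\sum_{a,b}\alpha_a\beta_bT_{ab}$, and let $C$ be the closure of
\[
 \{T[\alpha,\beta]:T\in Y,\ \alpha,\beta\in\CC^q\}.
\]
This is a nonzero irreducible closed cone in $L_0\cap X_k$, and it contains
every block of every $T\in Y$. Let $p$ and $m$ be as in Lemma \ref{drop}, and
let $d$ and $f$ be as in Lemma \ref{factor}.

The condition $\rank T[\alpha,\beta]=p$ defines a nonempty open subset of the
irreducible variety $Y\times\CC^q\times\CC^q$. It therefore holds at a point
with $\alpha^t\beta\neq0$, and we may scale so that $\alpha^t\beta=1$. Given
$a$, let $g$ have $\beta$ as its $a$-th column and a basis of $\ker\alpha^t$ as
its other columns. The $a$-th row of $g^{-1}$ is then $\alpha^t$, so the $a$-th
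diagonal block of $(I\otimes g^{-1})T(I\otimes g)$ is $T[\alpha,\beta]$.
Thus for each $a$ the condition $\rank T_{aa}=p$ defines a nonempty open subset
of $Y$. Let $Y^\circ$ be the intersection of these $q$ subsets.

\medskip
\noindent{\it Step 2: The diagonal conditions.}
Let $\widetilde Y$ be the set of tuples $(U_a,V_a)_{a=1}^q$ of $M\times k$
matrices such that the matrix with blocks $U_aV_b^t$ belongs to $Y^\circ$. Each
$T\in Y^\circ$ has rank exactly $k$, so its factorizations form one free orbit
of $\GL_k$. Hence
\begin{equation}\label{framed}
 \dim\widetilde Y=\dim Y+k^2.
\end{equation}
Let $\Sigma\supseteq\widetilde Y$ be the set of tuples for which each
$R_a=U_aV_a^t$ is a rank $p$ matrix in $C$ and $R_1+\cdots+R_q\in L_1$. Once
$R_1,\ldots,R_{q-1}$ are chosen, (\ref{translate}) shows that $R_q$ varies in a
set of dimension at most $\dim(C\cap L_1)\leq\dim(L_1\cap X_k)$. Therefore
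\begin{equation}\label{sigma}
 \dim\Sigma\leq(q-1)\dim C+\dim(L_1\cap X_k)+qf.
\end{equation}

\medskip
\noindent{\it Step 3: The off-diagonal conditions.}
The group $\Gamma=(\GL_k)^{q-1}$ acts on $\Sigma$. The element
$\gamma=(A_2,\ldots,A_q)$ fixes $(U_1,V_1)$ and replaces $(U_a,V_a)$ by
$(U_aA_a^{-1},V_aA_a^t)$ for $a\geq2$. Fix $\xi=(U_a,V_a)_a\in\Sigma$. If
$\gamma\xi\in\widetilde Y$, then
\begin{equation}\label{offdiag}
 U_1A_aV_a^t\in C\qquad\text{for }a=2,\ldots,q.
\end{equation}
Let $E_a$ be the image of the linear map $A\mapsto U_1AV_a^t$ on
$\CC^{k\times k}$. It is identified, preserving ranks, with the space of all
matrices of size $\rank U_1\times\rank V_a$, and both of these numbers are at
least $p\geq m$. The singular $m\times m$ matrices placed in a fixed corner form
a closed cone of dimension $m^2-1$ in $E_a$. By the choice of $m$, this cone
meets $C$ only at $0$. So (F2) shows that $C\cap E_a$ has codimension at least
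$m^2-1$ in $E_a$, and the same is true of its preimage in $\CC^{k\times k}$.

It follows that the $\gamma$ satisfying (\ref{offdiag}) have codimension at
least $(q-1)(m^2-1)$ in $\Gamma$. The set
$\{(\gamma,\xi)\in\Gamma\times\Sigma:\gamma\xi\in\widetilde Y\}$ is isomorphic
to $\Gamma\times\widetilde Y$. Projecting it to $\Sigma$ and using (F1), we get
\begin{equation}\label{gain}
 \dim\widetilde Y\leq\dim\Sigma-(q-1)(m^2-1).
\end{equation}

Finally, combine (\ref{framed}), (\ref{sigma}) and (\ref{gain}) with Lemmas
\ref{drop} and \ref{factor}:
\begin{align*}
 \dim Y+k^2-\dim(L_1\cap X_k)
 &\leq(q-1)(\dim C-m^2+1)+qf\\
 &\leq(q-1)(d-s)+qf\\
 &=(q-2)(d+f)+(d+2f)-(q-1)s\\
 &\leq(q-1)(2kM-s)+k^2.\qedhere
\end{align*}
\end{proof}

The last lemma gives the conditions supplied by one local basis. It is a complex
form, for part of the diagonal, of the count used in \cite{MV,KW}.

\begin{lemma}\label{local}
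Let $A\in\CC^{q\times q}$ be nonzero and let $J\subseteq\{1,\ldots,q\}$. The set
\[
 \{g\in\GL_q:(g^{-1}Ag)_{aa}=0\text{ for all }a\in J\}
\]
has codimension at least $\min(\abs J,q-1)$ in $\GL_q$.
\end{lemma}

\begin{proof}
We may assume $J=\{1,\ldots,j\}$ with $j\leq q-1$. We use induction on $j$ for
all $q$ at once, the case $j=0$ being trivial. Send $g$ to the pair $(\ell,H)$,
where $\ell$ is spanned by the first column of $g$ and $H$ by the other columns.
This maps $\GL_q$ onto the irreducible variety of complementary pairs of a line
and a hyperplane, which has dimension $2(q-1)$. Each fiber is a copy of
$\GL_1\times\GL_{q-1}$.

The first diagonal entry of $g^{-1}Ag$ vanishes exactly when $A\ell\subseteq H$.
Since $A\neq0$, this is a proper closed condition on $(\ell,H)$. The other
diagonal entries are those of the operator $A':H\to H$ obtained by applying $A$
and projecting along $\ell$, in the basis formed by the remaining columns. If
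$A'\neq0$, then by induction the other $j-1\leq q-2$ conditions have codimension
at least $j-1$ in the fiber. This part of our set thus has codimension at least
$j$.

If $A'=0$, then $AH\subseteq\ell$. Either $H=\ker A$, or $\ell=AH$ is determined
by $H$. Such pairs have dimension at most $q-1$, and hence codimension at least
$q-1\geq j$.
\end{proof}

To combine the lemmas we complexify the parameters, as is done for frames in
\cite{CEHV}. Fix the number $N$ of bases. Let $\Lambda_j$ be the set of pairs
$\nu=(i,w)$, where $1\leq i\leq N$ and $w$ is a word of length $j$. We identify
$\Lambda_j$ with $\Lambda_{j-1}\times\{1,\ldots,q_j\}$ and call $(\nu,a)$ a
{\it child} of $\nu$. Put
\[
 G_n=\prod_{j=1}^n\ \prod_{\nu\in\Lambda_{j-1}}\GL_{q_j}.
\]
A point $(g_\nu)\in G_n$ determines column vectors $\varphi_\nu$ and row vectors
$\psi_\nu$. We set $\varphi_\nu=\psi_\nu=1$ for $\nu\in\Lambda_0$, and
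\[
 \varphi_{(\nu,a)}=\varphi_\nu\otimes g_\nu e_a,\qquad
 \psi_{(\nu,a)}=\psi_\nu\otimes e_a^tg_\nu^{-1}.
\]
When every $g_\nu$ is unitary, $\{\varphi_\nu\}_{\nu\in\Lambda_n}$ is a union of
$N$ sequential bases and $\psi_\nu=\varphi_\nu^*$. For $S\subseteq\Lambda_j$,
let $L(S)$ be the space of square matrices $T$ of size $q_1\cdots q_j$ such that
$\psi_\nu T\varphi_\nu=0$ for all $\nu\in S$.

\begin{theorem}\label{generic}
There is a nonempty open subset $\Omega_n\subseteq G_n$ on which $L(S)$ is
$\abs S$-evasive for every $S\subseteq\Lambda_n$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ the matrices are scalars,
$L(\emptyset)=\CC$, and $L(S)=\{0\}$ for $S\neq\emptyset$. So the claim holds.

Let $n\geq1$, and put $q=q_n$ and $M'=M/q$. Write $G_n=G_{n-1}\times G'$ with
$G'=\prod_{\nu\in\Lambda_{n-1}}\GL_q$. In (\ref{evasive}) only the values
$k\leq M$ need to be checked. By (F1), the points of $G_n$ with the required
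property thus form a constructible set, and it suffices to prove that this set
is dense. So fix a point of $\Omega_{n-1}$, a set $S\subseteq\Lambda_n$ and an
integer $1\leq k\leq M$. We will show that
\begin{equation}\label{goal}
 \dim\bigl((L(S)\cap X_k)\setminus\{0\}\bigr)\leq2kM-1-\abs S
\end{equation}
on a nonempty open subset of $G'$. As there are finitely many $S$ and $k$, this
proves density.

For $\nu\in\Lambda_{n-1}$, let $c_\nu$ be the number of children of $\nu$ in
$S$. For a matrix $T$ on $\CC^{M'}\otimes\CC^q$, define
\[
 T^\nu=\bigl[\psi_\nu T_{ab}\varphi_\nu\bigr]_{a,b=1}^q\in\CC^{q\times q}.
\]
This matrix does not depend on the point of $G'$, and
\begin{equation}\label{child}
 \psi_{(\nu,a)}T\varphi_{(\nu,a)}=(g_\nu^{-1}T^\nu g_\nu)_{aa}.
\end{equation}

We sort the matrices $T$ according to the set $Z=\{\nu:T^\nu=0\}$. Fix
$Z\subseteq\Lambda_{n-1}$, and put
\[
 F=\{\nu\notin Z:c_\nu=q\},\qquad c=\sum_{\nu\notin Z\cup F}c_\nu,\qquad
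 u=2kM'-\abs Z-\abs F.
\]
Note that $\abs S\leq q\abs Z+q\abs F+c$. Suppose that $T\in L(S)$ has
$\{\nu:T^\nu=0\}=Z$. Then all blocks of $T$ lie in $L(Z)$. For $\nu\in F$,
summing (\ref{child}) over $a$ gives $\Tr T^\nu=0$. Hence
$\sum_aT_{aa}\in L(Z\cup F)$. If moreover $0<\rank T\leq k$, then $T$ belongs to
\[
 Y_Z=\Bigl\{T\in X_k\setminus\{0\}:\ \{\nu:T^\nu=0\}=Z,\quad
 \sum_aT_{aa}\in L(Z\cup F)\Bigr\}.
\]
The constructible set $Y_Z$ does not depend on the point of $G'$. By the
induction hypothesis, $L(Z)$ is $\abs Z$-evasive and
$\dim(L(Z\cup F)\cap X_k)\leq\max(u-1,0)$. So Lemma \ref{block} gives
\[
 \dim Y_Z\leq(q-1)(u+\abs F)+\max(u-1,0).
\]

Now fix $T\in Y_Z$. The factors $g_\nu$ of $G'$ vary independently, and
$T^\nu\neq0$ for $\nu\notin Z$. By (\ref{child}) and Lemma \ref{local}, the
points of $G'$ at which $T\in L(S)$ have codimension at least $(q-1)\abs F+c$.
Apply (F1) to both projections of the subset of $Y_Z\times G'$ where
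$T\in L(S)$. On a nonempty open subset of $G'$ we obtain
\begin{equation}\label{fiber}
 \dim(Y_Z\cap L(S))\leq(q-1)u+\max(u-1,0)-c.
\end{equation}
If $u\leq0$, the right side is at most $0$. Then $Y_Z\cap L(S)$ is empty, since
it omits $0$ and is invariant under nonzero scalars. If $u\geq1$, the right side
of (\ref{fiber}) equals
\[
 qu-1-c=2kM-1-(q\abs Z+q\abs F+c)\leq2kM-1-\abs S.
\]
The finitely many sets $Y_Z\cap L(S)$ cover $(L(S)\cap X_k)\setminus\{0\}$, and
so (\ref{goal}) follows.
\end{proof}

The partial trace enters above because the rank one projections onto the
children of $\nu$ add up to $\varphi_\nu\psi_\nu\otimes I$. Passing in this way
from an orthonormal set to the projection onto its span, at the level of null
spaces, is a device from \cite[Section 3]{CCPW}. We now return to unitary
parameters.

\begin{theorem}\label{main}
Let $n,r\geq1$ and $q_1,\ldots,q_n\geq2$. With probability one, $4r$ independent
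random sequential bases of $\CC^{q_1}\otimes\cdots\otimes\CC^{q_n}$ allow rank
$r$ recovery. In particular, with probability one, four of them allow phase
retrieval.
\end{theorem}

\begin{proof}
Take $N=4r$, and let $h$ be a nonzero regular function on $G_n$ which vanishes
outside $\Omega_n$. The unitary group is Zariski dense in $\GL_q$, so $h$
restricts to a nonzero real analytic function on the product of unitary groups
in $G_n$. This product is connected, so the zero set of $h$ in it has Haar
measure zero. Thus the random parameters lie in $\Omega_n$ almost surely.

For these parameters the null space of $\cA$ is $L(\Lambda_n)$, which is
$4rM$-evasive by Theorem \ref{generic}. Since $4rM\geq2(2r)M-1$, it contains no
nonzero matrix of rank at most $2r$. Now apply Lemma \ref{lift}.
\end{proof}

No three orthonormal bases of $\CC^M$ allow phase retrieval when $M\geq3$. This
is proved in \cite{CHST} for $M\neq4$ and in \cite{HK} for $M=4$. So we have the
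exact answer for pure states.

\begin{corollary}\label{four}
If $M\geq3$, then the least number of sequential bases which allow phase
retrieval is four, the same as for unrestricted orthonormal bases.
\end{corollary}

\begin{remark}
For fixed $r$, any measurement which separates the states of rank at most $r$
has at least $4rM-O(\log M)$ linearly independent outcomes \cite{HMW,KVW}. Since
$N$ bases have only $NM$ outcomes, the number $4r$ is also optimal for fixed $r$
and large $M$, even among entangled bases.
\end{remark}

\section{Additional properties of sequential bases}\label{sec4}

Theorem \ref{generic} concerns every subset of the measurement vectors and every
rank. The proof of Theorem \ref{main} therefore gives more than was stated.

\begin{corollary}\label{erasure}
With probability one, the union of $N$ independent random sequential bases has
the following property. For every $k\geq1$ and every subfamily of at least
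$2kM-1$ vectors, the null space of the corresponding map (\ref{A}) contains no
nonzero matrix of rank at most $k$.
\end{corollary}

For example, five random sequential bases still allow phase retrieval after any
$M+1$ of their outcomes are erased. At the other extreme, taking $k=M$ shows
that $2M$ random sequential bases determine every matrix. For $n$ qubits this is
$2^{n+1}$ bases, whereas the same task requires $3^n$ tensor product bases.

The local bases also do not have to be implemented exactly. This follows from
the usual compactness argument, as in \cite{KW}.

\begin{proposition}\label{stable}
Suppose the null space of $\cA$ contains no nonzero matrix of rank at most $2r$.
Then there is $\delta>0$ such that every linear map $\cA'$ with
$\norm{\cA'-\cA}\leq\delta$ satisfies
\[
 \norm{\cA'(R)-\cA'(R')}\geq\delta\norm{R-R'}
 \qquad\text{for all }R,R'\in X_r.
\]
\end{proposition}

\begin{proof}
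The unit sphere of $X_{2r}$ is compact, so $\norm{\cA(T)}$ has a positive
minimum $2\delta$ on it. On the same set $\norm{\cA'(T)}\geq\delta$.
\end{proof}

In \cite[Section 6]{CHST} it is shown that four product bases cannot distinguish
all pure states of two qubits. That statement must be read as one about tensor
product bases, since it does not extend to all bases of product vectors. The
following example confirms this independently of Section \ref{sec3}. Let
$\sigma_0=I$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and write
$v\cdot\sigma=\sum_{j=1}^3v_j\sigma_j$ for $v\in\RR^3$. Denote by $(i;v_+,v_-)$
the sequential basis which measures $\sigma_i$ on the first qubit and, after the
outcome $\pm1$, measures $v_\pm\cdot\sigma$ on the second.

\begin{example}\label{two}
The four sequential bases
\[
 (1;e_1,e_2),\qquad(2;e_1+e_2,e_1+2e_2),\qquad(3;e_2,e_1),\qquad(3;e_3,e_3)
\]
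allow phase retrieval in $\CC^2\otimes\CC^2$.
\end{example}

\begin{proof}
Suppose $x$ and $y$ give the same measurements, and put $T=xx^*-yy^*$. All three
Pauli matrices are measured on the first qubit, so the partial trace of $T$ over
the second qubit vanishes. Hence $T=\sum_{i=0}^3\sigma_i\otimes(t_i\cdot\sigma)$
with $t_i\in\RR^3$. The basis $(i;v_+,v_-)$ imposes
$v_\pm\cdot(t_0\pm t_i)=0$. Solving these eight equations gives
\begin{align*}
 t_0&=(\lambda,\mu,0),&t_1&=(-\lambda,\mu,\alpha),\\
 t_2&=(-3\lambda-4\mu,\,2\lambda+3\mu,\,\beta),&t_3&=(\lambda,-\mu,0)
\end{align*}
for some real $\lambda,\mu,\alpha,\beta$.

The vanishing partial trace also means that $y=(I\otimes W)x$ for a unitary $W$.
If $u_1,u_2$ is an orthonormal eigenbasis of $W$, then
$T=B\otimes u_1u_2^*+B^*\otimes u_2u_1^*$ with $\rank B\leq1$. Write
$B=\sum_iz_i\sigma_i$. Then the $t_i$ lie in one plane through the origin, the
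$z_i$ are their images under a linear isometry of this plane with $\CC$, and
$\det B=0$ reads
\begin{equation}\label{det}
 z_0^2=z_1^2+z_2^2+z_3^2.
\end{equation}
This equation does not depend on which isometry is used.

If $\lambda\mu\neq0$, the plane is spanned by $e_1,e_2$, and we identify these
vectors with $1$ and $\sqrt{-1}$. The real part of (\ref{det}) is
$6(\lambda+\mu)^2=0$. So $z_2=z_0$, and (\ref{det}) becomes
$2\overline{z_0}^{\,2}=0$, a contradiction. Thus $\lambda\mu=0$. Now
$t_3=\pm t_0$, and (\ref{det}) says that $t_1$ and $t_2$ are orthogonal and have
equal length. If $(\lambda,\mu)\neq(0,0)$, then
$0=\det(t_0,t_1,t_2)=-\alpha(2\lambda^2+4\mu^2)$ gives $\alpha=0$, and so
$t_1\cdot t_2=3(\lambda^2+\mu^2)\neq0$, again a contradiction. Hence
$\lambda=\mu=0$. Then $t_1$ and $t_2$ are also parallel, so they vanish and
$T=0$.
\end{proof}

\section{Open problems and further work}\label{sec5}

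Theorem \ref{main} is a uniqueness theorem for almost every choice of bases. It
gives no reconstruction algorithm and no estimate for the constant $\delta$ in
Proposition \ref{stable}.

\begin{problem}
For every $n$, find four explicit sequential bases of $n$ qubits which allow
phase retrieval, together with a reconstruction algorithm running in time
polynomial in $M$. How large can $\delta$ be for a bounded number of sequential
bases?
\end{problem}

Our bases separate a pure state from the other pure states. Recovery by
semidefinite programming rests on the stronger property of separating it from
all mixed states, which five unrestricted bases achieve \cite{CHKST}. This
requires the null space to avoid a set of Hermitian matrices with nonempty
interior, so a dimension count cannot establish it.

\begin{problem}
Does a bounded number of sequential bases determine every pure state among all
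states?
\end{problem}

Finally, a general sequential basis uses $n$ rounds of measurement. With a
single round, Proposition \ref{parallel} shows that at least $n+1$ bases are
needed.

\begin{problem}
How few rounds suffice for phase retrieval on $n$ qubits with a bounded number
of bases? With one round, do $O(n)$ bases suffice?
\end{problem}

\end{document}
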